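\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\Term}{\mathit{Term}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Approximating the Termination Value of One-Counter\\
MDPs and Stochastic Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a one-counter simple stochastic game (OC-SSG), two players and chance move a
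token through a finite graph whose edges update an unbounded counter. One player
wants the counter to reach $0$, and the other wants to prevent this.
Br\'azdil, Bro\v{z}ek, Etessami and Ku\v{c}era proved that an
$\eps$-approximation of the value, and $\eps$-optimal strategies for both
players, can be computed in nondeterministic exponential time. For one-player
games (OC-MDPs) their algorithm is deterministic.

We give a short proof of this theorem, with the same time bounds. It uses no
earlier result about one-counter systems, and it treats both players at once.

The main ingredient is a fixed point of a multiplicative Bellman operator,
truncated to the interval $[1,2]$. This fixed point supplies a strategy for each
player, and two elementary martingale estimates show that these strategies are
nearly optimal when the counter is large. A bound on determinants tells us how
large it must be.
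\end{abstract}

\section{Introduction}

Adding one unbounded counter to a finite Markov chain gives, in essence, a
discrete-time quasi-birth-death process, a standard model of a queue
\cite{EWY08}. Letting one or two players control some of the states gives
\emph{one-counter MDPs (OC-MDPs)} and \emph{one-counter simple stochastic games
(OC-SSGs)} \cite{BBEKW10,BBE10}. These include the solvency games of
\cite{BKSV08}, where the counter is the wealth of an investor. The basic
objective is \emph{termination}: player Max wants the counter to hit $0$ with
high probability, and player Min wants the opposite.

Exact answers are hard to obtain. The value can be irrational \cite{EWY08}, Max
may have no optimal strategy \cite{BBEK13}, and the optimal strategy of Min can
be an aperiodic function of the counter \cite{GLMOW26}. Comparing the value with
a given rational is at least as hard as the positivity problem for linear
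recurrences \cite{PB24}. Br\'azdil, Bro\v{z}ek, Etessami and Ku\v{c}era
\cite{BBEK13} showed that the value can nevertheless be approximated.

Their algorithm computes the limit $\nu_q$ of the value at each control state
$q$ as the counter grows. It then finds a counter value $N$ above which the
value is within $\eps$ of this limit, and solves the finite game below $N$. The
last step is routine, and the difficulty lies in the first two. For the first
step, \cite{BBEK13} imports from \cite{BBEKW10,BBE10} the theory of the
objective ``the $\liminf$ of the counter is $-\infty$'', including the existence
of optimal strategies that ignore the counter. For the second, it fixes such a
strategy for Min. It transforms the remaining OC-MDP so that Max cannot ``idle'',
proves that this preserves the value, and proves that the mean payoff is then
positive. Finally it derives a submartingale from discounted rewards and applies
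Azuma's inequality.

\medskip\noindent\textbf{Our contribution.}
We reprove the main result of \cite{BBEK13} in full (Theorem~\ref{thm:main}):

\begin{quote}\itshape
The termination value of an OC-SSG at a configuration $(q,i)$ can be
approximated within $\eps$, and $\eps$-optimal strategies for both players can
be computed, in nondeterministic time exponential in the size of the game and
polynomial in $\log i$ and $\log(1/\eps)$. For OC-MDPs the same can be done
deterministically.
\end{quote}

We keep the three steps of the algorithm, and replace all of the arguments behind
the first two. Beyond elementary probability, we need only the Knaster--Tarski
theorem and textbook facts about linear programs and finite reachability games.

Here is the idea. For $0<z<1$, let $T_z$ be the Bellman operator on the control
states in which a move that adds $k$ to the counter carries the factor $z^k$.
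For a discount $0<\lambda<1$, take any solution of
\begin{equation}\label{eq:fix}
  g=\min\{2,\ \max\{1,\ \lambda T_z g\}\},
\end{equation}
and let both players move greedily with respect to $g$. Then
$\lambda^{\text{time}}z^{\text{counter}}g(\text{state})$ is a submartingale
under Max's strategy while $g>1$, and a supermartingale under Min's strategy
while $g<2$. The first property bounds the termination probability from below,
and the second bounds it from above. When we let $\lambda\to1$ and then
$z\to1$, the two bounds meet at $g-1=\nu$, up to an error exponentially small
in the counter.

A random walk with step $k$ shows why this should work. There $T_z$ is
multiplication by $\Exp[z^k]$. If the drift is negative, or zero with positive
variance, then $\Exp[z^k]>1$, which forces $g=2$ for $\lambda$ near $1$. If the
drift is positive, or the counter never moves, then $\Exp[z^k]\le1$ for $z$ near
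$1$, which forces $g=1$. So equation~\eqref{eq:fix} separates the two kinds of
zero drift by itself, and the proof never has to distinguish these cases.

\medskip\noindent\textbf{Related work.}
The closest work is \cite{BBEK13}. The theorem, the three-step plan and the
finite game of Section~\ref{sec:finite} all come from there. Its additive
martingale extends one that \cite{BKK11} introduced for systems without players.
Dantam and Mayr \cite{DM23} carry the same plan over to energy-parity objectives,
and they also rely on the results of \cite{BBE10}. We are not aware of an earlier
proof that avoids this machinery.

The tools we combine are classical. Bounding ruin probabilities through
$z^{\text{counter}}$ goes back to de Moivre and Lundberg (see \cite{AA10}), and
the roots of $\Exp[z^k]=1$ are central to the analysis of solvency games
\cite{BKSV08}. The operator $T_z$ is that of risk-sensitive control
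\cite{HM72}. Truncating from both sides amounts to letting either player stop
the game, as in Dynkin's stopping games \cite{Dynkin69}; see \cite{LCC22} for a
risk-sensitive stopping game. Keeping one strategy fixed along a sequence of
discounts tending to $1$ is Blackwell's argument \cite{Blackwell62}.
Lemma~\ref{lem:rate} is a quantitative form of a principle of asymptotic linear
programming \cite{Jeroslow73}, and we prove it directly.

\section{Preliminaries}

\begin{definition}
An \emph{OC-SSG} $\A=(Q,\Delta,P)$ consists of
\begin{itemize}
\item a finite nonempty set $Q$ of \emph{control states}, each of which belongs
to Max, belongs to Min, or is stochastic;
\item a set $\Delta\subseteq Q\times\{-1,0,1\}\times Q$ of \emph{rules}, with at
least one rule leaving each state;
\item for each stochastic state, a positive rational probability distribution
$P$ on the rules leaving it.
\end{itemize}
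It is an \emph{OC-MDP} if one of the players owns no state. We write $\size\A$
for the length of its binary encoding.
\end{definition}

A \emph{configuration} is a pair $(q,c)\in Q\times\mathbb Z$, and a rule
$(q,k,r)$ leads from $(q,c)$ to $(r,c+k)$. We write a \emph{run} as
$(q_0,c_0)(q_1,c_1)\cdots$. A \emph{strategy} of a player maps each finite
history ending in one of that player's states to a distribution on the available
rules. Strategies $\sigma$ for Max and $\pi$ for Min, together with an initial
configuration $(q,i)$, determine a probability measure
$\Prb^{\sigma,\pi}_{(q,i)}$ on runs. Initial counter values $i$ are always
nonnegative.

A strategy is \emph{pure counterless} if it always selects the same rule at the
same control state. There are at most $|\Delta|^{|Q|}$ such strategies for each
player. For such a strategy $\pi$, let $\A[\pi]$ be $\A$ with the rules that
$\pi$ rejects deleted. Define $\A[\sigma]$ likewise.

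\paragraph{Objectives.}
Let $\Term$ be the set of runs with $c_t\le0$ for some $t$. The \emph{value} of
$(q,i)$ is
\[
  \Val(q,i)=\sup_\sigma\inf_\pi\Prb^{\sigma,\pi}_{(q,i)}(\Term).
\]
We say that $\sigma$ \emph{secures} $v$ from $(q,i)$ if
$\Prb^{\sigma,\pi}_{(q,i)}(\Term)\ge v$ for all $\pi$. Dually, $\pi$
\emph{secures} $v$ if this probability is at most $v$ for all $\sigma$. A
strategy is \emph{$\eps$-optimal} if it secures $\Val(q,i)-\eps$ (for Max) or
$\Val(q,i)+\eps$ (for Min). If $\sigma$ secures $v$ and $\pi$ secures $v+\eps$,
then $v\le\Val(q,i)\le v+\eps$, and so both strategies are $\eps$-optimal. We
will construct such a pair for every $\eps>0$. Thus we need not assume that the
supremum and infimum commute, as this follows from the proof.

\paragraph{Games without a counter.}
A \emph{simple stochastic game (SSG)} is a finite game of the same kind with no
counter, in which Max wants to reach a given state $s_0$. It is an \emph{MDP} if
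only one player has choices.

\begin{fact}[see \cite{LL69,C92,Puterman94,CY98}]\label{fact:ssg}
In an SSG, both players have pure memoryless strategies that are optimal from
every state. In an MDP, whether maximizing or minimizing, the values and such a
strategy can be computed in polynomial time.
\end{fact}

Hence an SSG can be solved in nondeterministic polynomial time. Guess a pure
memoryless strategy for each player, solve the two MDPs obtained by fixing one of
them, and accept if the two vectors of values agree. We also use that rational
linear programs can be solved in polynomial time, and that a nonempty bounded
polyhedron has a vertex \cite{Schrijver86}.

\section{Main Result}

\begin{theorem}[Main; \cite{BBEK13}]\label{thm:main}
Given an OC-SSG $\A$, a configuration $(q,i)$ with $i\ge0$, and a rational
$\eps>0$, one can compute a rational $v$ with $|\Val(q,i)-v|\le\eps$, together
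with strategies for Max and Min that are $\eps$-optimal from $(q,i)$. This takes
nondeterministic time exponential in $\size\A$ and polynomial in $\log i$ and
$\log(1/\eps)$. If $\A$ is an OC-MDP, the algorithm is deterministic and has the
same time bound.\footnote{As in \cite{BBEK13}, a nondeterministic algorithm must
halt within the time bound on every path, accept on at least one path, and give
a correct output on every accepting path.}
\end{theorem}

Let $n=|Q|$, and let $D$ be the product of the denominators of the probabilities
in $\A$, with $D=1$ if there are none. Put
\[
  H=(6D)^{n+1},\qquad \rho=1-1/H .
\]
Both numbers have $O(\size\A^2)$ bits. The core of the proof is to find a vector
$\nu\in[0,1]^Q$ and pure counterless strategies $\sigma^*,\pi^*$ such that, from
every configuration $(r,j)$ with $j\ge0$,
\begin{equation}\label{eq:core}
  \sigma^*\text{ secures }\nu_r
  \qquad\text{and}\qquad
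  \pi^*\text{ secures }\nu_r+2\rho^{\,j}.
\end{equation}
Section~\ref{sec:bounds} proves one estimate for each player.
Section~\ref{sec:large} combines them into \eqref{eq:core}, and
Section~\ref{sec:finite} deals with small counter values.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has four steps.
\begin{enumerate}
\item Compute $\nu,\sigma^*,\pi^*$ satisfying \eqref{eq:core}, by
Lemma~\ref{lem:compute}.
\item Let $m$ be the least positive integer with $2^{1-m}\le\eps$, and set
$N=mH$. Since $\rho^H\le1/2$, we have $2\rho^N\le\eps$.
\item If $i\ge N$, output $\nu_q,\sigma^*,\pi^*$.
\item Otherwise, output the number and the strategies given by
Lemma~\ref{lem:finite}.
\end{enumerate}
In both cases, Max's strategy secures the number $v$ that is output, and Min's
strategy secures $v+\eps$. So the output is correct. Step~1 takes deterministic
time exponential in $\size\A$. Step~4 takes time polynomial in $N$ and $\size\A$,
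where $N\le2^{O(\size\A^2)}m$ and $m$ is logarithmic in $1/\eps$. It is the only
nondeterministic step, and it is deterministic for OC-MDPs.
\end{proof}

\subsection{Bounding the termination probability}\label{sec:bounds}

For $0<z\le1$ and $f\in\mathbb R^Q$, define
\[
 (T_zf)(q)=
 \begin{cases}
  \max_{(q,k,r)\in\Delta}\ z^kf(r) & \text{if $q$ belongs to Max,}\\[2pt]
  \min_{(q,k,r)\in\Delta}\ z^kf(r) & \text{if $q$ belongs to Min,}\\[2pt]
  \sum_{(q,k,r)\in\Delta}P(q,k,r)\,z^kf(r) & \text{if $q$ is stochastic.}
 \end{cases}
\]
For pure counterless $\pi$ and $\sigma$, let $T^\pi_z$ and $T^\sigma_z$ be the
corresponding operators of $\A[\pi]$ and $\A[\sigma]$. Write $\Exp_t$ for
expectation conditioned on the history up to time $t$. An average lies between
the minimum and the maximum, so whatever the opponent does,
\begin{align}
 \Exp_t\big[z^{c_{t+1}}f(q_{t+1})\big]&\le z^{c_t}\,(T^\pi_zf)(q_t)
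   &&\text{if Min plays }\pi,\label{eq:step-min}\\
 \Exp_t\big[z^{c_{t+1}}f(q_{t+1})\big]&\ge z^{c_t}\,(T^\sigma_zf)(q_t)
   &&\text{if Max plays }\sigma.\label{eq:step-max}
\end{align}

For a pure counterless $\pi$ and a set $S\subseteq Q$, let $\sL(\pi,S,z)$ be the
set of all $f\in[1,2]^Q$ such that
\[
  f(q)=2\quad\text{for }q\in S,
  \qquad\qquad
  (T^\pi_zf)(q)\le f(q)\quad\text{for }q\notin S.
\]
This is a system of linear constraints on $f$: at a state of Max, the last
condition is one inequality for each rule. One may think of $S$ as the set of
states where Min gives up. Two solutions of the system, one for $z<1$ and one for
$z=1$, give an upper bound on the termination probability.

\begin{lemma}\label{lem:min}
Let $0<z<1$, $f\in\sL(\pi,S,z)$ and $g\in\sL(\pi,S,1)$. Then $\pi$ secures
$g(q)-1+2z^i$ from every $(q,i)$.
\end{lemma}

\begin{proof}
Fix any strategy of Max. Let $\tau\le\infty$ be the first time $t$ at which
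$c_t=0$ or $q_t\in S$, and put
\[
  X_t=\big(g(q_t)-1\big)+z^{c_t}f(q_t).
\]
Both summands are nonnegative. If $\tau<\infty$ then $X_\tau\ge1$, because the
first summand is $1$ when $q_\tau\in S$, and the second is at least $1$ when
$c_\tau=0$. Applying \eqref{eq:step-min} to the pairs $(1,g)$ and $(z,f)$ gives
$\Exp_t[X_{t+1}]\le X_t$ whenever $t<\tau$. Hence, for every $t$,
\[
  \Prb(\tau\le t)\ \le\ \Exp\big[X_{\min(t,\tau)}\big]\ \le\ X_0\ \le\
  g(q)-1+2z^i .
\]
Let $t\to\infty$, and note that every terminating run has $\tau<\infty$.
\end{proof}

Equation~\eqref{eq:fix} yields a solution of one of these systems that also gives
a lower bound.

\begin{lemma}\label{lem:max}
For every $0<z<1$ there are pure counterless strategies $\sigma,\pi$, a set
$S\subseteq Q$, and a vector $g\in\sL(\pi,S,z)$, such that $\sigma$ secures
$z^ig(q)-1$ from every $(q,i)$.
\end{lemma}

\begin{proof}
Fix $0<\lambda<1$. The right-hand side of \eqref{eq:fix}, read coordinatewise, is
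a monotone map from $[1,2]^Q$ to itself. By the Knaster--Tarski theorem it has a
fixed point $g$. Let $\sigma$ and $\pi$ select rules that attain the maxima and
minima in $T_zg$, so that $T^\sigma_zg=T^\pi_zg=T_zg$. Let
$S=\{q: g(q)=2\}$. By \eqref{eq:fix},
\begin{align}
  \lambda\,(T^\pi_zg)(q)&\le g(q) &&\text{if }q\notin S,\label{eq:super}\\
  \lambda\,(T^\sigma_zg)(q)&\ge g(q) &&\text{if }g(q)>1.\label{eq:sub}
\end{align}

We show that $\sigma$ secures $z^ig(q)-1$ from $(q,i)$. Fix any strategy of Min.
Let $\tau\le\infty$ be the first time $t$ at which $c_t=0$ or $g(q_t)=1$, and put
\[
  Y_t=\lambda^t\,z^{c_t}\,g(q_t).
\]
By \eqref{eq:step-max} and \eqref{eq:sub}, $\Exp_t[Y_{t+1}]\ge Y_t$ whenever
$t<\tau$. Choose $t$ with $2\lambda^t\le1$. Up to time $\tau$ the counter is
nonnegative, so $z^{\text{counter}}\le1$, and hence $Y_{\min(t,\tau)}\le2$ on
every run. On a nonterminating run we even have $Y_{\min(t,\tau)}\le1$: either
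$\tau\le t$ and $g(q_\tau)=1$, or $\tau>t$ and $Y_t\le2\lambda^t$. Therefore
\[
  z^ig(q)\ =\ Y_0\ \le\ \Exp\big[Y_{\min(t,\tau)}\big]\ \le\ 1+\Prb(\Term).
\]

Now let $\lambda\to1$. There are finitely many triples $(\sigma,\pi,S)$, and
$[1,2]^Q$ is compact. So along some sequence of discounts the triple is constant
and the fixed points converge, say to $\bar g$. Passing to the limit in
\eqref{eq:super} gives $\bar g\in\sL(\pi,S,z)$. Passing to the limit in the last
display shows that $\sigma$ secures $z^i\bar g(q)-1$ from every $(q,i)$.
\end{proof}

\subsection{Large counter values}\label{sec:large}

The lower bound is best when $z$ tends to $1$, whereas the upper bound needs $z$
to stay away from $1$. The next lemma lets us have both.

\begin{lemma}\label{lem:rate}
If $\sL(\pi,S,z)\ne\emptyset$ for some $z\in[\rho,1)$, then
$\sL(\pi,S,\rho)\ne\emptyset$.
\end{lemma}

\begin{proof}
Put $z=1-\theta$, so that $\theta$ ranges over $(0,1/H]$. Multiply each linear
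inequality coming from $T^\pi_zf\le f$ by $Dz$. It becomes
\[
  Dz\,f(q)-\sum Dp\,z^{k+1}f(r)\ \ge\ 0,
\]
where the sum is over one or more rules $(q,k,r)$, with weights $p\ge0$ that add
up to $1$ and make each $Dp$ an integer. The remaining constraints are
$f(q)\ge1$, $-f(q)\ge-2$, and $f(q)\ge2$ for $q\in S$. So the system has the form
$Mf\ge b$, where the entries of $(M\,|\,b)$ are integer polynomials in $\theta$.

Define the norm of a polynomial in $\theta$ as the sum of the absolute values of
its coefficients. This norm is submultiplicative, and $z$ has norm $2$. The norms
in each row of $(M\,|\,b)$ thus add up to at most $2D+4D=6D$. Expanding
determinants, we see that every minor of $(M\,|\,b)$ has norm at most
$(6D)^{n+1}=H$. A minor that is not identically zero can be written as
$\theta^d(a+\theta R(\theta))$, where $a$ is a nonzero integer and $R$ has norm
at most $H-1$. For $0<\theta\le1/H$ we have $|\theta R(\theta)|<1$. Hence every
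minor has constant sign on $(0,1/H]$.

These signs determine whether the system is feasible. Indeed, its solution set is
bounded, so it is nonempty exactly when it has a vertex. This means that there is
a set $I$ of $n$ rows such that $\det M_I\ne0$ and $f=M_I^{-1}b_I$ satisfies each
remaining row $j$. By the Schur complement formula,
\[
  b_j-M_jf\ =\ \det\begin{pmatrix}M_I&b_I\\ M_j&b_j\end{pmatrix}\Big/\det M_I .
\]
So a set $I$ that works for one $\theta\in(0,1/H]$ also works for $\theta=1/H$.
\end{proof}

Call a triple $(\pi,S,g)$ \emph{admissible} if $\sL(\pi,S,\rho)\ne\emptyset$ and
$g\in\sL(\pi,S,1)$. By Lemma~\ref{lem:min}, for every admissible triple,
\begin{equation}\label{eq:adm}
  \pi\text{ secures }g(q)-1+2\rho^{\,i}\text{ from every }(q,i).
\end{equation}

\begin{lemma}\label{lem:limit}
There are an admissible triple $(\pi,S,g)$ and a pure counterless strategy
$\sigma$ that secures $g(q)-1$ from every $(q,i)$. Consequently, the limit
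$\nu_q=\lim_{i\to\infty}\Val(q,i)$ exists and equals $g(q)-1$, and
$\Val(q,i)\ge\nu_q$ for all $i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:max} to a sequence $z_\ell\to1$ in $[\rho,1)$. After passing
to a subsequence, the triple $(\sigma,\pi,S)$ is constant and the vectors
$g_\ell\in\sL(\pi,S,z_\ell)$ converge to some $g$. By continuity
$g\in\sL(\pi,S,1)$, and by Lemma~\ref{lem:rate} $\sL(\pi,S,\rho)\ne\emptyset$.
For each fixed $(q,i)$, the strategy $\sigma$ secures $z_\ell^{\,i}g_\ell(q)-1$
for all $\ell$, so it secures the limit $g(q)-1$. Together with \eqref{eq:adm},
this gives $g(q)-1\le\Val(q,i)\le g(q)-1+2\rho^{\,i}$.
\end{proof}

The limits above serve only to prove existence. Since exponential time is
allowed, the algorithm can find $\nu$ and the strategies by exhaustive search.

\begin{lemma}\label{lem:compute}
The vector $\nu$ is rational, with encoding size polynomial in $\size\A$. This
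vector, and pure counterless strategies $\sigma^*,\pi^*$ satisfying
\eqref{eq:core}, can be computed in deterministic time exponential in $\size\A$.
\end{lemma}

\begin{proof}
Letting $i\to\infty$ in \eqref{eq:adm} shows that $g-1\ge\nu$ for every
admissible triple. By Lemma~\ref{lem:limit}, equality holds for one of them.
Hence any admissible triple $(\pi^*,S,g)$ that minimizes $\sum_qg(q)$ has
$g-1=\nu$, and then $\pi^*$ is as required by \eqref{eq:adm}. To find such a
triple, go through all pairs $(\pi,S)$. For each, test whether $\sL(\pi,S,\rho)$
is nonempty, and if so minimize $\sum_qg(q)$ over $\sL(\pi,S,1)$. These are
linear programs of polynomial size.

To find $\sigma^*$, run the same procedure on $\A[\sigma]$ for every pure
counterless $\sigma$, obtaining its vector $\nu^\sigma$ of limit values. The
value of $(q,i)$ in $\A[\sigma]$ is the largest number that $\sigma$ secures from
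$(q,i)$ in $\A$. So by Lemma~\ref{lem:limit} applied to $\A[\sigma]$, each
$\sigma$ secures $\nu^\sigma_q$ from every $(q,i)$. By the same lemma applied to
$\A$, some $\sigma$ has $\nu^\sigma\ge\nu$. Output any such $\sigma$ as
$\sigma^*$.
\end{proof}

\begin{remark}
We never used the objective $\liminf_tc_t=-\infty$, but \eqref{eq:core} solves
it. From $(q,0)$, this objective is the decreasing intersection, over $j$, of the
events ``the counter reaches $-j$''. Shifting the counter by $j$ turns the $j$-th
event into termination from $(q,j)$ and leaves $\sigma^*$ and $\pi^*$ unchanged.
So $\nu_q$ is the value of this objective, and $\sigma^*,\pi^*$ are optimal for
it. The existence of such strategies was first proved in \cite{BBE10}.
\end{remark}

\subsection{Small counter values}\label{sec:finite}

This step follows \cite{BBEK13}. We include the proof for completeness.

\begin{lemma}\label{lem:finite}
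Suppose we are given $\nu,\sigma^*,\pi^*$ from Lemma~\ref{lem:compute}, an
integer $N$ with $2\rho^N\le\eps$, and a configuration $(q,i)$ with $0\le i<N$.
In nondeterministic time polynomial in $N$ and $\size\A$, one can compute a
rational $v$ and strategies $\bar\sigma,\bar\pi$ that secure $v$ and $v+\eps$,
respectively, from $(q,i)$. For OC-MDPs the computation is deterministic.
\end{lemma}

\begin{proof}
Build an SSG $\G$ whose states are the configurations $(r,j)$ with $0\le j\le N$
and two absorbing states $s_0,s_1$. For $0<j<N$, the owner and the moves of
$(r,j)$ are as in $\A$. Each $(r,0)$ moves to the target $s_0$. Each $(r,N)$
moves to $s_0$ with probability $\nu_r$, and to $s_1$ otherwise. If $\A$ is an
OC-MDP, then $\G$ is an MDP. Using Fact~\ref{fact:ssg}, compute the value $v$ of
$(q,i)$ in $\G$ and optimal pure memoryless strategies $\sigma_\G,\pi_\G$.

Say that a run \emph{exits} when its counter first equals $0$ or $N$. The
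strategy $\bar\sigma$ follows $\sigma_\G$ before the exit, and $\sigma^*$ from
the exit on. Define $\bar\pi$ from $\pi_\G$ and $\pi^*$ in the same way. Each is
described by two finite tables and one bit of memory.

For a pair of strategies in $\A$, let $p_0$ be the probability of exiting with
counter $0$, and $p_r$ the probability of exiting at $(r,N)$. Up to the exit,
these strategies are also strategies in $\G$, where they reach $s_0$ with
probability $p_0+\sum_rp_r\nu_r$. This number is at least $v$ if Max plays
$\bar\sigma$, and at most $v$ if Min plays $\bar\pi$. A run that never exits does
not terminate. Conditioning on the history up to the exit and applying
\eqref{eq:core} at $(r,N)$, we obtain, for all $\pi$ and all $\sigma$,
\begin{align*}
  \Prb^{\bar\sigma,\pi}_{(q,i)}(\Term)
    &\ \ge\ p_0+\textstyle\sum_rp_r\,\nu_r\ \ge\ v,\\
  \Prb^{\sigma,\bar\pi}_{(q,i)}(\Term)
    &\ \le\ p_0+\textstyle\sum_rp_r\,(\nu_r+\eps)\ \le\ v+\eps.\qedhere
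\end{align*}
\end{proof}

\section{Conclusions}

We have derived the approximation theorem of \cite{BBEK13} from a single
finite-dimensional fixed-point equation. The proof also gives an explicit rate of
convergence, valid for every OC-SSG and every $i\ge0$:
\[
  0\ \le\ \Val(q,i)-\nu_q\ \le\ 2\big(1-(6D)^{-|Q|-1}\big)^{i}.
\]
Our search for $\nu$ takes exponential time, which is all that the theorem needs.
For computing $\nu$ alone, the algorithms of \cite{BBEKW10,BBE10} are faster.

Nondeterminism is used only to solve the finite game $\G$, so any deterministic
algorithm for SSGs can be substituted there. A quasipolynomial algorithm for
finite stochastic mean-payoff games was recently announced \cite{OpenAI26};
nothing above depends on it. Our argument does not address two questions raised
in \cite{BBEK13}: whether the value of an OC-MDP can be approximated in
polynomial time, and whether the value of terminating in a selected set of
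control states can be approximated at all.

\end{document}
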